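\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{xspace}
\usepackage{tikz}

\newcommand{\etal}{et~al.\xspace}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof for Optimal Morphs\\ of Planar Orthogonal Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Van Goethem and Verbeek~\cite{GV18} proved that two planar orthogonal drawings of a connected graph, with the same embedding and of complexity $n$, can be morphed into each other with $O(n)$ linear morphs that maintain planarity, orthogonality, and complexity $O(n)$. We give a short and self-contained proof of this theorem.

We add an invisible \emph{scaffold} to both drawings, which cuts the target drawing into rectangles. The scaffold may have quadratic size, but its diameter is linear. We then rotate sets of edges by quarter turns until every edge has its target direction. The number of rounds is linear in the diameter, and one more linear morph reaches the target.
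\end{abstract}

\section{Introduction}

A morph deforms one drawing of a graph continuously into another. For planar orthogonal drawings one asks that the drawing stays planar and orthogonal, that its complexity (the number of vertices and bends) stays low, and that the motion consists of few \emph{linear morphs}, in which every vertex and bend moves at constant velocity.

For drawings of complexity $n$, Biedl~\etal~\cite{BLPS13} showed that $O(n^2)$ linear morphs suffice. Van Goethem and Verbeek~\cite{GV18} obtained the optimal bound of $O(n)$ for connected graphs, with intermediate drawings of complexity $O(n)$. In this paper we give a short proof of their theorem, including the bound on the complexity (Theorem~\ref{thm:main}). We assume no earlier result on morphing. The only outside facts we use are elementary properties of plane graphs, such as the angle sum of a face.

\subparagraph*{Related work}
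Planar morphs of straight-line drawings go back to Cairns~\cite{C44}. Alamdari~\etal~\cite{A17} showed that $\Theta(n)$ linear morphs are sufficient and sometimes necessary, but their morphs do not keep edges axis-parallel. For \emph{parallel} orthogonal drawings, in which corresponding edges have the same direction, Biedl, Lubiw, and Spriggs~\cite{BLS06} gave a morph with $O(n)$ steps. Van Goethem, Speckmann, and Verbeek~\cite{GSV19} refined the method of~\cite{GV18}, extending it to disconnected graphs and lowering the number of steps by a constant factor. Biedl, Lubiw, and Spalding-Jamieson~\cite{BLS24} obtained $O(n)$ steps on a small grid for drawings in which vertices are boxes that may tilt during the morph.

\subparagraph*{Paper outline}
Section~\ref{sec:prelim} contains the definitions and the standard slide. In Section~\ref{sec:scaffolds} we extend both drawings to drawings of a graph of diameter $O(n)$, for which it suffices to get the edge directions right. In Section~\ref{sec:turns} we get the directions right, for any connected graph of diameter $D$, with $O(D)$ linear morphs and at most four bends per edge. Section~\ref{sec:linear} combines the two.

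\subparagraph*{Relation to earlier proofs}
The proofs in~\cite{GV18,GSV19} lay a grid of \emph{wires} over the target drawing and straighten the corresponding curves in the source drawing. In~\cite{GV18} these curves are obtained from the morph of~\cite{BLPS13}. Their winding is bounded using shortest homotopic paths, a theorem of Freedman, Hass, and Scott, and an analysis of spirals. Two further procedures, rerouting and bend removal, keep the complexity linear. The proof for box drawings in~\cite{BLS24} follows the two phases of~\cite{BLPS13} instead. It makes the drawings parallel, by aligning ports and then alternating simultaneous twists with zigzag elimination, and afterwards invokes the theorem on parallel drawings.

Our elementary moves come from these papers, and we reprove them in the form we need. Slides and twists are due to Biedl~\etal~\cite{BLPS13}, as are Lemma~\ref{lem:rect} and the plan of adding edges to both drawings until that lemma applies. Merging slides (Lemma~\ref{lem:slide}), carrying invisible curves along, and proceeding one level of winding at a time are ideas from~\cite{GV18}. Lemma~\ref{lem:turn} is a variant of the redraw step of~\cite{GSV19}, and Lemma~\ref{lem:parallel} plays the role of the first phase of~\cite{BLS24}. Angle sums and rectangular refinements go back to Tamassia~\cite{T87}, and potentials for planar flows are classical~\cite{KNK93}. Nested copies of a boundary also appear in the compatible triangulations of Aronov, Seidel, and Souvaine~\cite{ASS93}.

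Our contribution is to add all auxiliary edges at the start and to bound the number of steps by the \emph{diameter} of the resulting graph rather than by its size. The auxiliary edges can then be routed naively, so we need neither homotopies nor spirals, and the phase for parallel drawings shrinks to one linear morph. The auxiliary edges touch the original graph in only $O(n)$ points, so linear complexity requires no additional procedure.

\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Orthogonal drawings}
All drawings in this paper are planar and orthogonal: vertices are distinct points, and edges are simple paths of horizontal and vertical segments that meet only in common endpoints. A drawing is \emph{straight} if it has no bends. Two drawings of a connected graph are \emph{equivalent} if they have the same counterclockwise order of edges at every vertex and the same outer face. Two straight drawings are \emph{parallel} if every edge $uv$ points in the same direction from $u$ to $v$ in both.

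A \emph{step} is a linear morph during which the drawing is planar and orthogonal at all times. The reverse of a step is a step. As in~\cite{BLPS13,GV18}, between steps we may insert or delete virtual bends. These subdivide a segment, possibly into pieces of length zero, without changing the picture. To \emph{unify} two drawings, we subdivide segments until each edge has equally many (of positive length) in both drawings, and then turn all bends into vertices. This gives two straight drawings of the same graph.

\subparagraph*{Slides}
An edge $uv$ of a straight drawing is a \emph{zigzag edge} if $u$ and $v$ have degree two, and their other edges are perpendicular to $uv$ and leave in opposite directions.

\begin{lemma}\label{lem:slide}
Let $Z$ be a set of zigzag edges, all horizontal or all vertical. There is a step that contracts each edge of $Z$ to a point, while all other edges keep their direction and a positive length.
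\end{lemma}
\begin{proof}
Assume that the edges are horizontal, and consider one of them, with endpoints $u=(a,h)$ and $v=(b,h)$, where $a<b$. By symmetry the other edge of $u$ goes down. Let
\[
M=\{u\}\cup\{(x,y): y<h,\ x\ge a\}\cup\{(x,y): y\ge h,\ x>b\}.
\]
Move the vertices in $M$ to the right by $b-a$, and extend this map linearly over the edges. The only vertical edges that meet $uv$ are those at $u$ and $v$, so every vertical edge lies inside $M$ or outside $M$, and stays vertical. Along a horizontal line other than $y=h$, the displacement of the points of the drawing is non-decreasing from left to right. On $y=h$ the points left of $u$ stay, the edge $uv$ is mapped to $v$, and the points right of $v$ move by $b-a$. Thus the map preserves heights and the strict order on each horizontal line, except that it contracts $uv$. Its image is therefore a drawing, in which the other edges of $Z$ are still zigzag edges.

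Repeat this for each edge of $Z$, and let $\varphi$ be the composition of the maps. It is linear on edges, preserves heights, and weakly preserves the order on each horizontal line. Hence $p\mapsto(1-t)p+t\varphi(p)$ is injective for $0\le t<1$, and it keeps the directions of the edges. This is the required step.
\end{proof}

\subparagraph*{Conventions}
Let $\Gamma_I$ and $\Gamma_O$ be equivalent drawings of complexity at most $n$ of a connected graph $G$. We assume that $G$ has an edge, as otherwise a translation suffices. We also assume the following.
\begin{enumerate}
\item[(1)] In $\Gamma_I$ the two edges at a vertex of degree two leave in opposite directions.
\item[(2)] In $\Gamma_O$ two vertices or bends have the same $x$-coordinate only if the drawing contains the vertical segment between them.
\end{enumerate}
Each assumption costs one step and keeps the complexity $O(n)$. For~(1), move every offending vertex a short distance along one of its edges, leaving a bend behind. For~(2), group the vertices and bends that are connected by vertical segments, and shift the groups horizontally by tiny generic amounts.

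\section{Scaffolds}\label{sec:scaffolds}

A straight drawing is \emph{rectangular} if it contains the boundary of its bounding box, called the \emph{frame}, and every vertex other than the four corners of the frame has two edges that leave in opposite directions. To reach such a drawing it is enough to match its directions.

\begin{lemma}\label{lem:rect}
The linear morph between a rectangular drawing $\Gamma$ and a drawing parallel to $\Gamma$ is a step.
\end{lemma}
\begin{proof}
Every edge keeps its direction and a positive length. Fix a time, and let $\psi(p)$ be the position of the point $p$ of $\Gamma$ at that time. Suppose that $\psi(p)=\psi(q)$. We show that $p=q$.

From every point of $\Gamma$ except the top right corner we can walk right or up along $\Gamma$, and symmetric statements hold for the other corners. So $p$ lies on a monotone staircase in $\Gamma$ from the bottom left to the top right corner, and $q$ lies on one from the top left to the bottom right corner. The two staircases have a common point $z$. Let $w=\psi(p)-\psi(z)=\psi(q)-\psi(z)$. As $\psi$ preserves directions, the product of the coordinates of $w$ is non-negative by the first staircase and non-positive by the second. Hence $w$ is zero or axis-parallel. Displacements along a staircase cannot cancel, so the paths from $z$ to $p$ and from $z$ to $q$ are both trivial or are straight segments in the same direction. Since $\psi$ is injective on a straight segment of $\Gamma$, we get $p=q$.
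\end{proof}

\subparagraph*{Contours}
Let $F$ be a face of a connected drawing. For small $\tau>0$, the points of $F$ at $L_\infty$-distance $\tau$ from the drawing form a simple orthogonal polygon, the \emph{$\tau$-contour} of $F$. It runs alongside the boundary walk of $F$ and bends at most twice for each visit of that walk to a vertex or bend. A \emph{stub} is a short horizontal or vertical segment that leaves a vertex in an unused direction. Stubs in $F$ meet each sufficiently close contour once, in the order in which they occur along the boundary walk.

\begin{lemma}\label{lem:scaffold}
By subdividing edges and adding vertices and edges, we can extend $\Gamma_I$ and $\Gamma_O$ to equivalent straight drawings $\Gamma_I^+$ and $\Gamma_O^+$ of a connected graph $H$, such that $\Gamma_O^+$ is rectangular, $H$ has diameter $O(n)$, and only $O(n)$ edges of $H$ lie on $G$.
\end{lemma}
\begin{proof}
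Enclose $\Gamma_O$ in a rectangular frame. From every bend and every vertex of degree at most two, shoot a ray in each unused vertical direction until it hits the drawing or the frame. We call these $O(n)$ segments \emph{struts}, and we make their endpoints vertices. By~(2), struts do not overlap, and they end at distinct interior points of horizontal segments. A vertex of degree at least three always has two opposite edges, so the result is rectangular. At least one strut $s$ reaches the frame, namely the one going up from the rightmost highest point of $\Gamma_O$. The frame and the struts form the \emph{scaffold}, which we now copy to $\Gamma_I$.

Place the new vertices on the edges of $\Gamma_I$ in the same order as in $\Gamma_O$, avoiding bends. Struts attach to the subdivided graph $G$ only at vertices of degree one or two. A vertex of degree one has at most two struts, and it has three unused directions in $\Gamma_I$. A vertex of degree two has at most one strut on each side of the path through it. In $\Gamma_I$ it has an unused direction on each side, by~(1) and our placement. Thus we can give every strut end on $G$ its own stub in $\Gamma_I$, with the same cyclic orders as in $\Gamma_O$.

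Draw the frame as a contour of the outer face of $\Gamma_I$, and draw $s$ along its stub up to this contour. Place the other strut ends on the frame in the same counterclockwise order as in $\Gamma_O$, avoiding bends, and give them stubs that point inwards. The union of $G$, the frame, and $s$ is the \emph{core}. It is connected, and its two drawings are equivalent and have complexity $O(n)$.

Now consider a face $F$ of the core, and number the strut ends in $F$ consecutively along its boundary walk. Each strut in $F$ gives an interval $[a,b]$, where $a<b$ are the numbers of its ends. The struts do not cross in $\Gamma_O$, so any two intervals are disjoint or nested. For a sufficiently small $\varepsilon>0$, draw the strut $[a,b]$ in $\Gamma_I$ as follows: follow stub $a$ to the $(b-a)\varepsilon$-contour of $F$, follow this contour past the stubs $a+1,\dots,b-1$, and return along stub $b$. Struts with disjoint intervals run alongside disjoint parts of the boundary walk. Of two nested struts, the inner one stays between the stubs of the outer one and closer to the core than the contour of the outer one. Hence we obtain a planar drawing, equivalent to the extended $\Gamma_O$, in which each strut has $O(n)$ bends.

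Finally, unify the two drawings and let $H$ be the resulting graph. The core is still connected and has $O(n)$ edges. Every other vertex lies on a strut, which is a path of $O(n)$ edges that ends in the core. So $H$ has diameter $O(n)$.
\end{proof}

\section{Quarter turns}\label{sec:turns}

To \emph{turn} an edge is to rotate its direction counterclockwise by $90^\circ$. We first show that any set of edges can be turned at once, unless there is a conflict at a vertex.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.65,thick,dot/.style={circle,fill,inner sep=1.3pt}]
  \foreach \a in {0,90,180,270}{
    \draw[rotate=\a,thin,dashed,gray] (0,0)--(1.6,0);
    \draw[rotate=\a] (0,0)--(0,.5)--(1.6,.5);}
  \node[dot] at (0,0) {};
  \node at (0,-2.2) {(a)};
  \begin{scope}[xshift=4cm]
    \draw[thin,dashed,gray] (0,0)--(3,0);
    \draw (0,0)--(0,.5)--(1.5,.5)--(1.5,-.5)--(3,-.5)--(3,0);
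    \node[dot,label=left:$u$] at (0,0) {};
    \node[dot,label=right:$v$] at (3,0) {};
    \node at (1.5,-2.2) {(b)};
  \end{scope}
  \begin{scope}[xshift=9.5cm]
    \draw (0,-.5)--(0,0)--(3,0)--(3,.5);
    \node[dot,label=below:$u$] at (0,-.5) {};
    \node[dot,label=above:$v$] at (3,.5) {};
    \node at (1.5,-2.2) {(c)};
  \end{scope}
  \begin{scope}[xshift=15cm]
    \draw (0,-.5)--(0,.5);
    \node[dot,label=below:$u$] at (0,-.5) {};
    \node[dot,label=above:$v$] at (0,.5) {};
    \node at (0,-2.2) {(d)};
  \end{scope}
\end{tikzpicture}
\caption{Turning edges. \textbf{(a)} Near a vertex, each edge of $S$ moves into its own quadrant. \textbf{(b)}~An edge after the first step. \textbf{(c)--(d)} Contracting the middle segment twice.}
\label{fig:turn}
\end{figure}

\begin{lemma}\label{lem:turn}
Let $S$ be a set of edges of a straight drawing. Suppose that, after turning the edges of $S$, no two edges would leave a vertex in the same direction. Then five steps lead to a straight drawing with these new directions, and no edge ever has more than four bends.
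\end{lemma}
\begin{proof}
For $uv\in S$, let $m$ be its midpoint, let $d$ be the unit vector from $u$ towards $v$, and let $d'$ be $d$ rotated counterclockwise by $90^\circ$. In the first step $\tau$ grows from $0$ to a small $\varepsilon$, and each such edge is drawn as the simple path
\[
u,\quad u+\tau d',\quad m+\tau d',\quad m-\tau d',\quad v-\tau d',\quad v
\]
(see Fig.~\ref{fig:turn}). Exchanging $u$ and $v$ gives the same path. If $\varepsilon$ is small enough, two edges can meet only close to a common endpoint $u$, and so within their first two segments. For an edge of $S$ these segments lie, apart from $u$, in the half-open quadrant $\{u+\lambda d+\mu d':\lambda\ge0,\ \mu>0\}$. The quadrants of different edges at $u$ are disjoint. An edge at $u$ that is not in $S$ meets this quadrant only if it has direction $d'$, which the hypothesis excludes. So the drawing stays planar.

Treat the bends as vertices for the moment. The segments of $uv$ have directions $d',d,-d',d,d'$, so the middle one is a zigzag edge. By Lemma~\ref{lem:slide} we can contract the middle segments of all edges of $S$ in two steps, one horizontal and one vertical. After merging the two collinear segments, we are left with the directions $d',d,d'$. The middle segments are again zigzag edges, and two more steps contract them. Now $uv$ is straight and has direction $d'$. The edges outside $S$ have stayed straight and kept their directions.
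\end{proof}

\subparagraph*{Counting turns}
Let $\Gamma$ and $\Gamma'$ be equivalent straight drawings of a connected graph $H$ of diameter $D\ge1$. A \emph{corner} $c=(v,e,f)$ consists of a vertex $v$, an edge $e$ at $v$, and the next edge $f$ counterclockwise around $v$ (so $f=e$ if $v$ has degree one). Let $\alpha(c),\alpha'(c)\in\{1,2,3,4\}$ be its angles in $\Gamma$ and $\Gamma'$, in units of $90^\circ$. In either drawing the angles at a vertex sum to $4$. The angles of a face with $k$ corners sum to $2k-4$, or to $2k+4$ for the outer face.

\begin{lemma}\label{lem:potential}
There are integers $r(e)$ with $0\le r(e)\le 2D+5$ such that turning each edge $e$ of $\Gamma$ exactly $r(e)$ times gives its direction in $\Gamma'$, and every corner $c=(v,e,f)$ satisfies
\begin{equation}\tag{$*$}\label{eq:potential}
\alpha'(c)=\alpha(c)+r(f)-r(e).
\end{equation}
\end{lemma}
\begin{proof}
Consider the medial graph of $H$, which has a node for each edge and an arc from $e$ to $f$ for each corner $c=(v,e,f)$. Give this arc the weight $\alpha'(c)-\alpha(c)$. The medial graph is connected and plane. Each of its faces is bounded by a directed closed walk, formed by the corners at one vertex or in one face of $H$. By the angle sums these walks have weight zero. Face boundaries generate all cycles, so every cycle has signed weight zero. Fix an edge $e_0$ and an integer $r(e_0)$, and let $r(e)-r(e_0)$ be the signed weight of any path from $e_0$ to $e$. Then~\eqref{eq:potential} holds.

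Choose $r(e_0)$ such that $e_0$ gets the correct direction. By~\eqref{eq:potential}, if one edge of a corner gets the correct direction then so does the other, and hence all edges do. The counterclockwise angle between two distinct edges at a vertex is $1$, $2$, or $3$ in each drawing, so by~\eqref{eq:potential} their values differ by at most $2$. Any two values of $r$ therefore differ by at most $2(D+1)$. It remains to add a multiple of $4$ to all values, such that the smallest lies in $\{0,1,2,3\}$.
\end{proof}

\begin{lemma}\label{lem:parallel}
At most $10D+25$ steps lead from $\Gamma$ to a straight drawing parallel to $\Gamma'$, and no edge ever has more than four bends.
\end{lemma}
\begin{proof}
In round $k=1,\dots,2D+5$ we use Lemma~\ref{lem:turn} to turn the edges with $r(e)\ge k$. We only need to check its hypothesis. After round $k$ each edge $e$ is to have been turned $\min(r(e),k)$ times, which gives the corner $c=(v,e,f)$ the angle
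\[
\alpha(c)+\min(r(f),k)-\min(r(e),k).
\]
The difference of the two minima lies between $0$ and $r(f)-r(e)$. By~\eqref{eq:potential} the new angle thus lies between $\alpha(c)$ and $\alpha'(c)$, and in particular it is positive. The new angles around $v$ still sum to $4$, so the edges leave $v$ in distinct directions.
\end{proof}

\section{Linear number of linear morphs}\label{sec:linear}

We now morph the drawings together with their scaffolds, and display only $G$.

\begin{theorem}[van Goethem and Verbeek~\cite{GV18}]\label{thm:main}
Any two equivalent planar orthogonal drawings $\Gamma_I$ and $\Gamma_O$ of a connected graph $G$, each of complexity at most $n$, are joined by a sequence of $O(n)$ linear morphs during which the drawing is always planar, orthogonal, and of complexity $O(n)$.
\end{theorem}
\begin{proof}
One step at either end of the morph establishes assumptions~(1) and~(2). Take $H$, $\Gamma_I^+$, and $\Gamma_O^+$ from Lemma~\ref{lem:scaffold}. As $H$ has diameter $O(n)$, Lemma~\ref{lem:parallel} makes $\Gamma_I^+$ parallel to $\Gamma_O^+$ in $O(n)$ steps. By Lemma~\ref{lem:rect} one more step reaches $\Gamma_O^+$. Erasing the scaffold leaves a planar orthogonal morph from $\Gamma_I$ to $\Gamma_O$. At all times the drawing of $G$ consists of $O(n)$ edges of $H$ with at most four bends each, so its complexity is $O(n)$.
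\end{proof}

\section{Conclusion}

The theorem of van Goethem and Verbeek follows from two facts. Edge directions can be corrected in a number of steps that is linear in the diameter, and two equivalent drawings have a common extension of linear diameter in which the target is rectangular.

Like their theorem, our proof concerns connected graphs. We have not reproved the later extension to disconnected graphs~\cite{GSV19}. Connectivity of $G$ is used only to route the struts in Lemma~\ref{lem:scaffold}. An equally simple routing in faces with holes, for which the values $r(e)$ remain $O(n)$, would give a short proof of that result as well.

\end{document}
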